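\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Threshold blow-up for NLS with a repulsive potential]{Finite-time blow-up and the sharp lifespan for the intercritical NLS with a repulsive inverse-power potential at the mass--energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing intercritical nonlinear Schr\"odinger equation on $\R^d$ with the potential $a|x|^{-\mu}$, where $a>0$, $0<\mu\le2$ and $\mu<d$. For the 3D cubic equation with $\mu>1$, Ardila, Ma, and Wang showed that threshold solutions with negative virial blow up or grow up. We prove that grow-up never occurs. In every dimension and for every intercritical power, each $H^1$ solution with negative virial at or below the threshold blows up in finite time in both directions. We also determine the length of its lifespan up to a bounded error.
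\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation*}\label{NLSV}\tag{$\mathrm{NLS}_V$}
i\partial_tu+\Delta u-Vu+|u|^\alpha u=0,\qquad u(0)=u_0\in H^1(\R^d),
\end{equation*}
with $V(x)=a|x|^{-\mu}$ and $\alpha>0$. Throughout, we assume that
\[
d\ge1,\qquad 0<s_c:=\frac d2-\frac2\alpha<1,\qquad a>0,\qquad 0<\mu\le2,\qquad\mu<d.
\]
These are all the exponents $\mu>0$ for which
$\|f\|_{\dot H^1_V}^2=\int(|\nabla f|^2+V|f|^2)$ is finite on $H^1$. The maximal lifespan of $u$ is denoted by $I$. With
$N(f)=\frac{2\alpha}{\alpha+2}\int|f|^{\alpha+2}$, the mass, the energy, and the virial functional are
\begin{gather*}
M(f)=\int|f|^2,\qquad E_V(f)=\frac12\|f\|_{\dot H^1_V}^2-\frac1{2\alpha}N(f),\\
K_V(f)=\|\nabla f\|_2^2+\frac\mu2\int V|f|^2-\frac d4N(f).
\end{gather*}
The subscript $0$ refers to $V=0$. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{\alpha+1}$, and let $\pm e_0$, with $e_0>0$, be the nonzero real eigenvalues of the linearization of the free equation around $e^{it}Q$.

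We begin with what is known for $V=0$, $M(u_0)=M(Q)$ and $K_0(u_0)<0$. A solution is said to \emph{grow up} in a time direction if it is global and unbounded in $H^1$ in that direction. For the 3D cubic equation with $E_0(u_0)<E_0(Q)$, Holmer and Roudenko \cite{HR} proved blow-up or grow-up, and conjectured that only blow-up occurs. This was settled recently by Yang, and extended by Liu and Yang.

\begin{theorem}[Blow-up below the threshold, \cite{Y,LY}]
Let $V=0$, $d\ge2$ and $0<s_c\le\frac12$. If $M(u_0)=M(Q)$, $E_0(u_0)<E_0(Q)$ and $K_0(u_0)<0$, then $|I|$ is bounded in terms of $E_0(Q)-E_0(u_0)$.
\end{theorem}

The conclusion fails at the threshold $E_0(u_0)=E_0(Q)$, because of a special solution $Q^+$ that converges to $e^{it}Q$ \cite{DR,CFR}. Up to symmetries, every other threshold solution with $K_0<0$ blows up or grows up in each direction \cite{GI}.

The repulsive potential does not change the threshold. Below it, finite-time blow-up for \eqref{NLSV} has been proved under radial or finite-variance assumptions; see \cite{D1,D2,HI}. At the threshold, for $d=3$, $\alpha=2$ and $1<\mu\le2$, solutions with $K_V>0$ scatter \cite{MMZ,AHI}. On the other side one has the following result.

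\begin{theorem}[Blow-up or grow-up, \cite{AMW}]\label{T:AMW}
Let $d=3$, $\alpha=2$ and $1<\mu\le2$. If $M(u_0)=M(Q)$, $E_V(u_0)=E_0(Q)$ and $K_V(u_0)<0$, then in each time direction $u$ blows up or grows up.
\end{theorem}

Grow-up was excluded for data of finite variance in \cite{AHI,AMW}. We exclude it for all data and all $d,\alpha,\mu$ as above, and we compute the lifespan. Put
\[
\delta(f)=\|f\|_{\dot H_V^1}^2-\|\nabla Q\|_2^2,\qquad \delta(t)=\delta(u(t)),\qquad \log_+=\max(\log,0).
\]

\begin{theorem}\label{main}
There is $C=C(d,\alpha,a,\mu)$ with the following property. Let $u$ be a maximal-lifespan solution to \eqref{NLSV} with
\begin{equation}\label{hyp}
M(u_0)=M(Q),\qquad \gamma:=E_0(Q)-E_V(u_0)\ge0,\qquad K_V(u_0)<0.
\end{equation}
\begin{enumerate}
\item The solution blows up in finite time in both time directions.
\item The number $\delta_*=\inf_{t\in I}\delta(t)$ is positive, and
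\[
\Bigl|\,|I|-\frac2{e_0}\log_+\frac1{\delta_*}\Bigr|\le C.
\]
\item If $R\ge1$ and $\int_{|x|\le R}|u_0|^2\ge\frac12M(Q)$, then
\begin{equation}\label{life}
|I|\le\frac1{e_0}\log_+\frac1{\gamma+R^{-\mu}}+C.
\end{equation}
\end{enumerate}
The last bound is sharp: whenever $\gamma\ge0$ and $\gamma+R^{-\mu}$ is sufficiently small, some solution as in \textup{(3)} has
$|I|\ge\frac1{e_0}\log\frac1{\gamma+R^{-\mu}}-C$.
\end{theorem}

Thus only one of the four behaviors allowed by Theorem~\ref{T:AMW} occurs. At the threshold, the supremum of the lifespans of the solutions in (3) is
$\frac\mu{e_0}\log R+O(1)$ as $R\to\infty$. Long-range potentials are included, in particular the Coulomb potential for $d\ge2$.

\begin{remark}
Logarithmic laws involving $e_0$ were found for scattering norms, without a potential, by Duyckaerts and Merle \cite{DM} and Ma \cite{Ma}. Theorem~\ref{main} gives a counterpart on the blow-up side, in which the potential energy $R^{-\mu}$ acts as an additional energy gap.
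\end{remark}

The normalization of the mass can be removed.

\begin{corollary}
If $M(u_0)^{\frac{1-s_c}{s_c}}E_V(u_0)\le M(Q)^{\frac{1-s_c}{s_c}}E_0(Q)$ and $K_V(u_0)<0$, then $u$ blows up in finite time in both directions.
\end{corollary}

\begin{proof}
Let $\lambda^{2s_c}=M(u_0)/M(Q)$. Then $\lambda^{2/\alpha}u(\lambda^2t,\lambda x)$ solves \eqref{NLSV} with $a$ replaced by $\lambda^{2-\mu}a$, and it satisfies \eqref{hyp}.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{main}}

\subsubsection{Main difficulties}
The compactness argument of \cite{AMW} starts from an $H^1$ bound, so it gives no information on grow-up. The method of \cite{Y,LY} needs no such bound, but three obstacles prevent us from applying it directly. Its multiplier need not vanish at the origin, where $\nabla V$ is singular. It is built from one-dimensional marginals of $|u|^2$, which control the nonlinearity only for $s_c\le\frac12$; see \cite[Remark~3.3]{LY}. Finally, it uses a uniformly negative virial, whereas at the threshold a solution could a priori return to the vicinity of $Q$ infinitely often.

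\subsubsection{Strategy of the proof}
From Yang \cite{Y} we take the idea of a bounded multiplier that depends monotonically on the mass distribution, and the idea of averaging to control its higher derivatives. We use the first in the following form. If $W$ minimizes $\int W|u(t)|^2$ over a fixed class of weights, then the second time derivative of the minimum is at most the virial expression of $W$. We construct a class of weights by stacking bumps at a sparse random sequence of scales. The Hessian of the minimizer is essentially at most $1$. It is close to $1$ in all directions where $u$ has moderate size, and in all but one direction where $u$ is very large. This suffices when $s_c<1$. Symmetrizing the density makes the weight even, which handles the potential. The outcome is a bound on the length of any interval on which $\delta$ stays away from zero.

Near $Q$, the dynamics is hyperbolic, and the potential forces the solution to leave. We then show that a solution that has come very close to $Q$ never returns. This is a one-pass theorem in the spirit of Nakanishi and Schlag \cite{NS}, proved here without any $H^1$ bound on the excursion.

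\subsection{Organization of the paper}
Section~\ref{S:prelim} contains the variational and modulation analysis. The weights are constructed in Section~\ref{S:weights}, except for $s_c=\frac12$, which is treated in the appendix. Section~\ref{S:virial} gives the virial estimate, Section~\ref{S:return} the no-return theorem, and Section~\ref{S:proof} the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{S:prelim}

Implicit constants depend only on $d,\alpha,a,\mu$ unless indicated otherwise. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and a scalar stands for that multiple of the identity. The Hardy--Littlewood maximal operator is $\mathcal M$. We write $j(f)=2\operatorname{Im}(\bar f\nabla f)$ and $j(t)=j(u(t))$.

\subsection{Local theory}
The following is \cite[Theorem~4.3.1]{C} for $\mu<2$, and is proved in \cite{OSY} for $\mu=2$.

\begin{proposition}\label{local}
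For $u_0\in H^1$, \eqref{NLSV} has a maximal solution $u\in C(I;H^1)\cap C^1(I;H^{-1})$, which is unique among solutions locally bounded in $H^1$. Mass and energy are conserved, and $\|u(t)\|_{H^1}\to\infty$ at any finite endpoint of $I$.
\end{proposition}

\subsection{Variational analysis}
Let $A=\|\nabla Q\|_2^2$ and $\nu=d\alpha/4>1$. The Pohozaev identity reads $N(Q)=4A/d$. If $M(f)=M(Q)$ and $E_V(f)=E_0(Q)-\gamma$, then
\begin{equation}\label{GN}
N(f)=\frac{4A}d+\alpha(\delta(f)+2\gamma),\qquad
\frac{d}{4A}N(f)\le\Bigl(\frac{\|\nabla|f|\|_2^2}A\Bigr)^\nu .
\end{equation}
The second relation is the sharp Gagliardo--Nirenberg inequality \cite{W} for $|f|$. The bound on $j$ below is a version of an observation of Banica \cite{B}, also used in \cite{DR}.

\begin{lemma}\label{var}
Let $M(f)=M(Q)$, $E_V(f)=E_0(Q)-\gamma$ with $\gamma\ge0$, and $\delta=\delta(f)$. Then $\delta\ne0$, and $K_V(f)<0$ if and only if $\delta>0$. In that case
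\begin{equation}\label{current}
\int_{f\neq0}\frac{|j(f)|^2}{|f|^2}+\int V|f|^2\lesssim\delta^2,
\end{equation}
and $\gamma\lesssim\delta^2$ if $\delta\le1$. In particular, \eqref{hyp} implies $\delta(t)>0$ on $I$.
\end{lemma}

\begin{proof}
Let $\delta\ge0$. By \eqref{GN},
\[
A+\delta-\frac14\int\frac{|j(f)|^2}{|f|^2}-\int V|f|^2=\|\nabla|f|\|_2^2
\ge A\Bigl(1+\frac{\nu(\delta+2\gamma)}A\Bigr)^{1/\nu}\ge A+\delta-C\delta^2.
\]
This gives \eqref{current}, which rules out $\delta=0$. It also gives $1+\nu(\delta+2\gamma)/A\le(1+\delta/A)^\nu$, and hence the bound on $\gamma$. If $\delta>0$, then $4K_V(f)\le4(A+\delta)-dN(f)\le-(d\alpha-4)\delta<0$. Conversely, if $K_V(f)<0$, then $\|\nabla f\|_2^2<\frac d4N(f)\le A(\|\nabla f\|_2^2/A)^\nu$, so $\|\nabla f\|_2^2>A$.
\end{proof}

\subsection{Modulation near the ground state}
Let $L_+=-\Delta+1-(\alpha+1)Q^\alpha$ and $L_-=-\Delta+1-Q^\alpha$. We use the following classical facts; see \cite{K,W2} and \cite[Section~3]{CFR}. The operator $L_-$ is nonnegative, with kernel spanned by $Q$. The operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_kQ$. There are nonzero real Schwartz functions with
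\[
L_+Y_1=-e_0Y_2,\qquad L_-Y_2=e_0Y_1 .
\]
It follows that $Y_1\perp Q$, $Y_2\perp\nabla Q$ and $\langle Y_1,Y_2\rangle>0$. We normalize $\langle Y_1,Y_2\rangle=1$. It also follows that, if $\langle L_+Z,Z\rangle<0$, then for real $w\perp\nabla Q$,
\begin{equation}\label{coer}
\langle L_+w,w\rangle\ge\frac{\langle L_+Z,w\rangle^2}{\langle L_+Z,Z\rangle},\qquad
\langle L_+w,w\rangle\ge c_Z\|w\|_{H^1}^2-C_Z\langle L_+Z,w\rangle^2 .
\end{equation}
This applies to $Z=Y_1$, and to $Z=Q$, for which $L_+Q=-\alpha Q^{\alpha+1}$.

\begin{proposition}\label{mod}
There is $\delta_0\in(0,1)$ with the following property. Let $u$ satisfy \eqref{hyp}, and let $\delta\le\delta_0$ on an interval $J\subset I$. Then there are $C^1$ functions $\vartheta,y$ on $J$ such that
\begin{equation}\label{mod1}
\|u(t)-e^{i(t+\vartheta(t))}Q(\cdot-y(t))\|_{H^1}+|y'(t)|+\langle y(t)\rangle^{-\mu/2}\lesssim\delta(t).
\end{equation}
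If $J$ is compact and $t_0$ minimizes $\delta$ on $J$, then
\begin{equation}\label{eject}
\delta(t)\sim\delta(t_0)e^{e_0|t-t_0|},\qquad t\in J.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{var} and \eqref{GN}, $\|\nabla u\|_2^2\to A$ and $N(u)\to N(Q)$ as $\delta\to0$. Sequences of mass $M(Q)$ with these properties converge to $Q$ in $H^1$ modulo phases and translations \cite{L,K}. For small $\delta_0$, the implicit function theorem therefore gives
\[
u(t,x)=e^{i(t+\vartheta)}(Q+v)(t,x-y),\qquad v=v_1+iv_2,\quad v_1\perp\nabla Q,\quad v_2\perp Q,
\]
with $\|v\|_{H^1}$ small. Let $\lambda_1=\langle v_1,Y_2\rangle$, $\lambda_2=\langle v_2,Y_1\rangle$ and $\theta=\min(\alpha,1)$.

Since $E_0(u)\le E_0(Q)$ and $M(u)=M(Q)$, expanding $E_0+\frac12M$ gives
\[
\langle L_+v_1,v_1\rangle+\langle L_-v_2,v_2\rangle\le C\|v\|_{H^1}^{2+\theta}.
\]
By \eqref{coer}, $\|v\|_{H^1}\sim|\lambda_1|\sim|\langle Q^{\alpha+1},v_1\rangle|$. By \eqref{GN}, $\delta+2\gamma=2\langle Q^{\alpha+1},v_1\rangle+O(\|v\|_{H^1}^2)$. Moreover, $\langle L_+v_1,v_1\rangle\ge-e_0\lambda_1^2$ by \eqref{coer}, and $\langle L_-v_2,v_2\rangle\ge e_0\lambda_2^2$ by Cauchy--Schwarz. With $\lambda=|\lambda_1|$ and $z=\lambda_2/\lambda_1$, we conclude that
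\[
\|v\|_{H^1}\sim\lambda\sim\delta,\qquad z^2\le1+C\lambda^\theta .
\]
The ball $B(y,1)$ carries mass $\gtrsim1$, so \eqref{current} gives $\langle y\rangle^{-\mu}\lesssim\delta^2$. Hence, for a fixed Schwartz function $Z$,
\[
|\langle V(\cdot+y)(Q+v),Z\rangle|^2\le\int V|u|^2\int V(\cdot+y)|Z|^2\lesssim\delta^2\langle y\rangle^{-\mu}\lesssim\delta^4 .
\]
When tested against such functions, the equation therefore reads
\[
\partial_tv_1=L_-v_2+y'\cdot\nabla Q,\qquad \partial_tv_2=-L_+v_1-\vartheta'Q,
\]
up to errors $O(\delta^{1+\theta}+\delta|y'|+\delta|\vartheta'|)$. Testing against $\nabla Q$ and $Q$ gives $|y'|+|\vartheta'|\lesssim\delta$, which completes the proof of \eqref{mod1}.

Testing against $Y_2$ and $Y_1$ gives $\lambda_1'=e_0\lambda_2+O(\lambda^{1+\theta})$ and $\lambda_2'=e_0\lambda_1+O(\lambda^{1+\theta})$. Thus
\[
(\log\lambda)'=e_0z+O(\lambda^\theta),\qquad z'=e_0(1-z^2)+O(\lambda^\theta).
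\]
For small $\delta_0$ these imply $(z\lambda^\theta)'\ge\frac12\theta e_0\lambda^\theta$, so $\int_J\lambda^\theta\lesssim1$. Integrating the equation for $z$, and using $1-z^2\ge-C\lambda^\theta$, we get $\int_J|1-|z||\le\int_J|1-z^2|\lesssim1$. Since $z'>0$ at every zero of $z$, a compact $J$ contains a point $t_*$ with $z<0$ before $t_*$ and $z>0$ after it. Hence $\log\lambda(t)=\log\lambda(t_*)+e_0|t-t_*|+O(1)$. This forces $|t_0-t_*|\lesssim1$, and \eqref{eject} follows.
\end{proof}

From now on $\delta_0$ is fixed.

\begin{corollary}\label{component}
Let $u$ satisfy \eqref{hyp}, and let $J_0=(t_-,t_+)$ be a component of $\{t\in I:\delta(t)<\delta_0\}$. Then $t_\pm\in I$, $\delta(t_\pm)=\delta_0$, and
\[
|J_0|=\frac2{e_0}\log\frac1{\min_{J_0}\delta}+O(1).
\]
\end{corollary}

\begin{proof}
Applying \eqref{eject} on compact subintervals gives $\int_{J_0}\delta\lesssim1$. By \eqref{mod1}, $y$ is bounded on $J_0$, and then $\inf_{J_0}\delta>0$. So $J_0$ is bounded, and $t_\pm\in I$ by Proposition~\ref{local}. Now use \eqref{eject} at $t=t_\pm$.
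\end{proof}

\section{Adapted virial weights}\label{S:weights}

Let $\sigma=0$ if $s_c\le\frac12$ and $\sigma=1$ if $s_c>\frac12$. In both cases
\begin{equation}\label{c0}
4c_0:=(d-\sigma)\alpha-4>0.
\end{equation}
Put $m_0=2M(Q)$ and $\mathcal B_B=\{f\ge0:M(f)=m_0,\ \|f\|_{H^1}\le B\}$. A \emph{weight} is a real function $W\in W^{2,\infty}(\R^d)$ such that multiplication by $\nabla\Delta W$ is bounded from $H^1$ to $L^2$.

\begin{proposition}\label{weights}
For $\eta\in(0,1)$ and $\Lambda>0$ there is $C_*=C_*(\eta,\Lambda)$ with the following property. For every $B$, one can assign to each $f\in\mathcal B_B$ a number $\Phi(f)$ and a weight $W_f$ such that
\begin{gather}
\Phi(\tilde f)\le\Phi(f)+\int W_f(\tilde f^2-f^2)\quad\text{for all }\tilde f\in\mathcal B_B,\label{W1}\\
|\Phi(f)|+|W_f|+|\nabla W_f|\le C_*,\qquad-\eta\le\nabla^2W_f\le1+\eta,\label{W2}\\
\|f\,\nabla\Delta W_f\|_2\le\eta\|f\|_{H^1},\label{W3}\\
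\int\bigl(d-\sigma\mathbf 1_{f>\Lambda}-\Delta W_f\bigr)_+f^{\alpha+2}\le\eta\bigl(\|f\|_{H^1}^2+N(f)\bigr).\label{W4}
\end{gather}
\end{proposition}

It is essential that $C_*$ does not depend on $B$. It suffices to prove the proposition with $C\eta$ in place of $\eta$. In this section we assume $s_c\ne\frac12$, and we fix $\beta\in(0,\frac16]$ with
\begin{equation}\label{beta}
2s_c\le1+\sigma-3\beta .
\end{equation}

\subsection{The construction at one scale}
Let $\Omega_0=(-\frac12,\frac12)^d$. In the next lemma, $G$ represents the room left in the Hessian by the larger scales.

\begin{lemma}\label{block}
Let $\eps>0$ be small and let $0<h^\beta\le\eps^{3d+3}$. For symmetric matrices $\eps\le G\le3$ there are sets $\mathcal F(G)\subset C_c^\infty(\Omega_0)$, containing $0$, such that $\{(G,\psi):\psi\in\mathcal F(G)\}$ is compact and each $\psi\in\mathcal F(G)$ obeys
\begin{equation}\label{bump}
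|\psi|\le1,\qquad-2\eps\le\nabla^2\psi\le G+\eps,\qquad|\nabla^3\psi|\lesssim h^{-1}.
\end{equation}
Moreover, suppose that $f\ge0$, $\|f\|_{L^2(\Omega_0)}=1$, and $\psi\in\mathcal F(G)$ satisfies
\begin{equation}\label{almost}
\int\psi f^2\le\min_{\tilde\psi\in\mathcal F(G)}\int\tilde\psi f^2+h^5.
\end{equation}
\begin{enumerate}
\item[(a)] If $\psi\ne0$, then $\|f-\ell\|_{L^2(\Omega_0)}\ge h^5$ for every affine function $\ell$.
\item[(b)] If $x_0\in\frac12\overline{\Omega_0}$, $m\in\{1,2\}$ and $\int_{B(x_0,h)}f^2\ge h^{m-\beta}$, then
\[
\tr\bigl(G-\nabla^2\psi(x_0)\bigr)\le(m-1)\|G\|+d\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the $\Z^d$-periodic functions $g$ with $0\le g\le\eps^2$ and $-G\le\nabla^2g\le\eps$. Such functions satisfy $|\nabla g|^2\le2\eps g\le2\eps^3$. Define
\[
g^\sharp(z)=\sup_x\Bigl[g(x)-\frac\eps2|x-z|^2\Bigr]\ge g(z),\qquad
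\Pi(g)=\eps^{-2d}\int_{\Omega_0}g^\sharp .
\]
Fix $\chi\in C_c^\infty(\Omega_0)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac34\Omega_0$. Let $\phi_h\ge0$ be a standard mollifier supported in $B(0,h)$. Set
\[
\psi_g=\chi\cdot\bigl(\Pi(g)+h^4-\phi_h*g\bigr),\qquad
\mathcal F(G)=\{0\}\cup\{\psi_g:g\in\mathcal G,\ \Pi(g)\le\eps^2\}.
\]
Compactness follows from the Arzel\`a--Ascoli theorem. The bounds \eqref{bump} hold because $\nabla^2\psi_g=-\chi\,\phi_h*\nabla^2g+O(\eps^{3/2})$.

\emph{Proof of} (a). For affine $\ell$ we have $\sup_{\Omega_0}\ell^2\lesssim\int\chi\ell^2$, while $\int_{\Omega_0}\phi_h*g\le\eps^{2d}\Pi(g)$. Hence $\int\psi_g\ell^2\ge h^4\int\chi\ell^2$. If $\|f-\ell\|_2<h^5$, this gives $\int\psi_gf^2\ge ch^4-3h^5>h^5$. That contradicts \eqref{almost}, since $0\in\mathcal F(G)$.

\emph{Proof of} (b). Write $\psi=\psi_g$, or take $g=0$ if $\psi=0$. In both cases $\psi_g$ satisfies \eqref{almost} with $2h^4$ in place of $h^5$, and
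\[
H:=G-\nabla^2\psi(x_0)=G+(\phi_h*\nabla^2g)(x_0)
\]
lies between $0$ and $G+\eps$. It suffices to show that $H$ has fewer than $m$ eigenvalues $\ge\eps$. We assume the contrary and construct a better competitor.

First, $g$ is far from saturating the size constraints. Comparison with $0$, together with $\int\chi f^2\ge h^2$, gives $\Pi(g)\le\sup g+2h^2$. On the other hand, $\nabla^2g\ge-3$ gives $\Pi(g)\gtrsim\eps^{-2d}(\sup g)^{1+d/2}$. Therefore
\begin{equation}\label{room}
\sup g+\Pi(g)\lesssim\eps^4 .
\end{equation}

The tangent paraboloids
\[
p_z(x)=g(z)+\nabla g(z)\cdot(x-z)-\tfrac12(x-z)\cdot G(x-z)
\]
satisfy $0\le g(x)-p_z(x)\le2|x-z|^2$. Let $p$ be $19h^2$ plus the average of $p_z$ over $z\in B(x_0,h)$. Then $\nabla^2p=-G$, $p\le g+19h^2$ everywhere, and $p\ge g+h^2$ on $B(x_0,2h)$. The set $S=\{p>g\}$ contains $x_0$ and lies in the ellipsoid $\{p>0\}$, which has diameter at most $1$.

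For $x\in S$, the function $F(z)=p(x)-p_z(x)$ is nonnegative and has average $19h^2$ on $B(x_0,h)$. Hence $|\nabla(\phi_h*F)(x_0)|\lesssim h$. Since $\nabla F(z)=-(G+\nabla^2g(z))(x-z)$, it follows that $|H(x-x_0)|\lesssim h$. Our assumption on $H$ now gives
\[
|S|\lesssim(h/\eps)^m .
\]

Let $g_1=\max\bigl(g,\sup_{k\in\Z^d}p(\cdot-k)\bigr)$, so that $\nabla^2g_1\ge-G$. We regularize it in the manner of Lasry and Lions \cite{LL}:
\[
\tilde g(x)=\inf_z\Bigl[g_1^\sharp(z)+\frac\eps2|x-z|^2\Bigr].
\]
Then $\tilde g$ is periodic, $g_1\le\tilde g\le\sup g_1$, and $\tilde g^\sharp=g_1^\sharp$. Moreover, $\frac\eps2|x|^2-\tilde g$ is the convex envelope of $\frac\eps2|x|^2-g_1$. The convex envelope of a function is an infimum of convex combinations of its translates, so it inherits upper Hessian bounds. Thus $-G\le\nabla^2\tilde g\le\eps$, and $\tilde g\in\mathcal G$ by \eqref{room}.

If $p^\sharp(z)>g^\sharp(z)$, then the point $x$ at which the supremum defining $p^\sharp(z)$ is attained lies in $S$, and $z=x-\eps^{-1}\nabla p(x)$. Hence $|\{p^\sharp>g^\sharp\}|\le(4/\eps)^d|S|$. As $p^\sharp\le g^\sharp+19h^2$, we obtain
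\[
\Pi(\tilde g)-\Pi(g)\le\eps^{-2d}\int_{\R^d}(p^\sharp-g^\sharp)_+\lesssim\eps^{-3d-2}h^{2+m}\le\eps h^{2+m-\beta}.
\]
In particular $\psi_{\tilde g}\in\mathcal F(G)$. Finally, $\phi_h*(\tilde g-g)$ is nonnegative, and is at least $h^2$ on $B(x_0,h)$. Thus
\[
\int(\psi_{\tilde g}-\psi_g)f^2\le-(1-C\eps)h^{2+m-\beta}<-2h^4,
\]
which is the desired contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{weights} for $s_c\neq\frac12$}
We choose large parameters $n_0=n_0(\eta)\ge1/\eta$, $L=L(\eta,\Lambda)$ and $n_1=n_1(\eta,\Lambda,B)$, in this order.

\emph{Step 1: random scales.} For $n\ge n_0$ let
\begin{gather*}
\eps_n=n^{-2},\qquad b_n=\lceil\beta^{-1}(6d+6)\log_2n\rceil,\qquad h_n=2^{-b_n},\qquad J_n=h_n^{-13},\\
q_{n_0}=0,\qquad q_{n+1}=q_n+(b_n+d)(J_n+2).
\end{gather*}
Let $\mathcal F_n$ denote the families of Lemma~\ref{block} for $(\eps_n,h_n)$. Choose, independently and uniformly,
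\begin{gather*}
k_n\in\{q_n+(b_n+d)i:0\le i<J_n\}\quad(n_0\le n\le n_1),\\
\zeta\in L2^{-q_{n_1+1}}\Z^d\cap[0,L)^d .
\end{gather*}
This is a finite probability space. Put $L_n=L2^{-k_n}$, so that $L_{n+1}\le h_n^3L_n$. The cubes of level $n$ are $\zeta+L_n(k+[0,1)^d)$, $k\in\Z^d$. They are nested as $n$ increases. The center of a cube $\Omega$ is $c_\Omega$.

\emph{Step 2: the class of weights.} Let $\tau_n=1+3\sum_{n_0\le i<n}\eps_i$. Let $\mathcal W$ consist of all functions $W=W_{n_1}$ obtained from $W_{n_0-1}=0$ by the recursion
\begin{gather*}
W_n=W_{n-1}+\sum_{\Omega\text{ of level }n}L_n^2\,\psi_\Omega\Bigl(\frac{x-c_\Omega}{L_n}\Bigr),\\
\psi_\Omega\in\mathcal F_n(G_\Omega),\qquad G_\Omega=\tau_n-\nabla^2W_{n-1}(c_\Omega).
\end{gather*}
We claim by induction that
\begin{equation}\label{ind}
\eps_n\le G_\Omega\le1+C/n_0,\qquad-2\sum_{n_0\le i\le n}\eps_i\le\nabla^2W_n\le\tau_n+2\eps_n .
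\end{equation}
The first bound follows from the second at level $n-1$, and makes the recursion meaningful. For $n>n_0$, \eqref{bump} gives $|\nabla^3W_{n-1}|\lesssim(h_{n-1}L_{n-1})^{-1}$. So $\nabla^2W_{n-1}$ oscillates by at most $Ch_{n-1}^2\le\eps_n$ on a cube of level $n$. The second bound now follows from \eqref{bump}.

The class $\mathcal W$ is compact for locally uniform convergence, and its elements satisfy $|W|\lesssim L^2$ and $|\nabla W|\lesssim L$. For each outcome of the random choices, pick $W^*\in\mathcal W$ minimizing $\int Wf^2$. Define
\[
W_f=\mathbb E\,W^*,\qquad\Phi(f)=\int W_ff^2 .
\]
Then $W_f$ is smooth with bounded derivatives, and \eqref{W1} and \eqref{W2} hold.

Let $\Omega$ be a cube of level $n$ with $\int_\Omega f^2>0$. We stay in $\mathcal W$ if we replace the bump $\psi_\Omega$ of $W^*$ by any element of $\mathcal F_n(G_\Omega)$ and delete all bumps of higher level inside $\Omega$. The deleted bumps add up to at most $2L_{n+1}^2\le h_n^5L_n^2$ in absolute value. Hence $\psi_\Omega$ satisfies \eqref{almost} for the rescaled and normalized restriction of $f$ to $\Omega$.

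\emph{Step 3: proof of \eqref{W3}.} The numbers $(h_nL_n)^{-1}$ grow at least geometrically. So \eqref{bump} and Lemma~\ref{block}(a) give
\begin{align*}
\|f\,\nabla^3W^*\|_2^2
&\lesssim\sum_n(h_nL_n)^{-2}\sum_{\Omega\text{ of level }n}\mathbf 1_{\psi_\Omega\ne0}\int_\Omega f^2\\
&\le\sum_nh_n^{-12}L_n^{-2}\sum_{\Omega\text{ of level }n}\ \inf_{\ell\text{ affine}}\|f-\ell\|_{L^2(\Omega)}^2\\
&\lesssim\sum_nh_n^{-12}\int\min(L_n^2|\xi|^4,L_n^{-2})\,|\hat f(\xi)|^2\,d\xi .
\end{align*}
In the last line we split $f$ at frequency $1/L_n$ and used the second-order Poincar\'e inequality for the low frequencies. Each $k_n$ is uniform on $J_n=h_n^{-13}$ integers, and these sets are disjoint for different $n$. The sum of $\min(r^2|\xi|^4,r^{-2})$ over $r\in L2^{\Z}$ is $O(|\xi|^2)$. Therefore $\mathbb E\|f\,\nabla^3W^*\|_2^2\lesssim h_{n_0}\|\nabla f\|_2^2$, which gives \eqref{W3}.

\emph{Step 4: the Laplacian at points of concentration.} Fix $x$, and let
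\[
D(k)=\log_2\Bigl(m_0\Big/\int_{B(x,L2^{-k})}f^2\Bigr),\qquad k\in\Z .
\]
This function is nonnegative and nondecreasing. We claim that there is $k_*=k_*(n_0)$ such that, for $m\in\{1,2\}$ and $k_*\le k\le q_{n_1}$,
\begin{equation}\label{claim}
D(k)\le(m-3\beta)k\quad\Longrightarrow\quad\Delta W_f(x)\ge d-m+1-C/n_0 .
\end{equation}

Consider the levels $n$ with $q_{n+1}\le k$. Call a value of $k_n$ \emph{good} if
\[
D(k_n+b_n)-D(k_n-d)\le(m-\beta)b_n,
\]
and let $\pi_n$ be the probability that $k_n$ is good. As $n$ and the value of $k_n$ vary, the intervals $[k_n-d,k_n+b_n]$ do not overlap, and they lie in $[-d,k]$. Hence
\[
\sum_n(1-\pi_n)J_nb_n\le\frac{D(k)}{m-\beta}\le(1-\beta)k .
\]
Since $J_nb_n\sim n^c\log n$ for a constant $c$, and $b_n\to\infty$, we have $\sum_nJ_nb_n=(1-o(1))k$ and $\max_nJ_nb_n=o(k)$ as $k\to\infty$. Thus $\sum_n\pi_n\to\infty$, uniformly in $f,x,L,n_1$.

Call level $n$ \emph{successful} if $k_n$ is good and $x$ lies in the concentric cube of half the side length in its cube $\Omega$ of level $n$. The second condition is determined by the binary digits $k_n+1$ and $k_n+2$ of the coordinates of $(x-\zeta)/L$. These digits are independent and uniform. So the probability that no level is successful is $\prod_n(1-2^{-d}\pi_n)$, which is at most $1/n_0$ if $k_*$ is large.

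At a successful level, $\Omega\subset B(x,2^dL_n)$, so $\int_{B(x,h_nL_n)}f^2\ge h_n^{m-\beta}\int_\Omega f^2>0$. Lemma~\ref{block}(b) and \eqref{ind} then give $\Delta W^*_n(x)\ge d-m+1-C/n_0$. By \eqref{bump}, the later levels lower the Laplacian by at most $C/n_0$. Since $\Delta W^*\ge-C/n_0$ for every outcome, \eqref{claim} follows.

\emph{Step 5: proof of \eqref{W4}.} By Sobolev embedding, there is $\Lambda_1=\Lambda_1(\eta,B)$ with $\int_{f>\Lambda_1}f^{\alpha+2}\le\eta m_0$ on $\mathcal B_B$. The same bound holds on $\{f^\alpha\le\eta\}$. At any other point $x$, choose $r=L2^{-k}\le1$ with
\[
\eta/4<r^2f(x)^\alpha\le\eta .
\]
At Lebesgue points, $f(x)$ differs from the average of $f$ on $B(x,r)$ by $O(r\mathcal M|\nabla f|(x))$. If this average is less than $f(x)/2$, it follows that $f(x)^{\alpha+2}\lesssim\eta(\mathcal M|\nabla f|(x))^2$. Such points contribute $O(\eta\|\nabla f\|_2^2)$.

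At the remaining points, $\int_{B(x,r)}f^2\gtrsim r^df(x)^2\ge c_\eta r^{2s_c}$. Thus
\[
D(k)\le C_\eta+2s_c\log_2(1/r),\qquad k=\log_2L+\log_2(1/r).
\]
Take $L=L(\eta,\Lambda)$ large. Then $k\ge k_*$, and \eqref{beta} gives $D(k)\le(1+\sigma-3\beta)k$. If also $f(x)\le\Lambda$, then $r$ is bounded below in terms of $\eta,\Lambda$, and so $D(k)\le(1-3\beta)k$. Finally, take $n_1$ so large that $k\le q_{n_1}$ whenever $f(x)\le\Lambda_1$. Then \eqref{claim} gives $\Delta W_f\ge d-\sigma\mathbf 1_{f>\Lambda}-C\eta$ at all the remaining points. This proves \eqref{W4}. \qed

\section{Virial identity and blow-up}\label{S:virial}

\subsection{Virial identity}
For bounded Lipschitz $W$ we have $\frac d{dt}\int W|u|^2=\int\nabla W\cdot j$. If $W$ is a weight that is even or vanishes near the origin, then $\int W|u|^2$ is $C^2$ in time, with second derivative
\begin{equation}\label{virial}
\begin{split}
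\mathcal V(W,u)=\int\Bigl[&4\operatorname{Re}(\nabla\bar u\cdot\nabla^2W\nabla u)+\nabla\Delta W\cdot\nabla|u|^2\\
&-\frac{2\alpha}{\alpha+2}\Delta W|u|^{\alpha+2}+2\mu\frac{x\cdot\nabla W}{|x|^2}V|u|^2\Bigr]dx .
\end{split}
\end{equation}
Indeed, the virial identity is classical for smooth $W$ and the smooth potentials $V_\eps=a(|x|^2+\eps)^{-\mu/2}$. The corresponding solutions with data $u(t_0)$ are bounded in $H^1$ on a common interval around $t_0$ \cite[Section~3.3]{C}. By weak compactness, uniqueness, and the conservation laws, they converge to $u$ in $H^1$ at each time. Since $|\nabla W\cdot\nabla V_\eps|\le C_WV$, the integrated identity passes to the limit. A general $W$ is then reached by convolution with an even mollifier.

\subsection{Solutions away from the ground state}

\begin{theorem}\label{T:virial}
For $\kappa\in(0,1)$ there is $C_\kappa\ge1$ with the following property. Let $u$ satisfy \eqref{hyp}, and let $\delta\ge\kappa$ on a compact interval $J\subset I$. Then there are a function $\varphi$ on $J$ and $2$-Lipschitz vector fields $X_t$, $t\in J$, with $|\varphi|,|X_t|\le C_\kappa$, such that $P(t)=\int X_t\cdot j(t)$ satisfies
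\begin{equation}\label{concave}
\varphi(t)\le\varphi(s)+(t-s)P(s)-c_0\int_s^t(t-\tau)\delta(\tau)\,d\tau,\qquad s,t\in J.
\end{equation}
Consequently,
\begin{equation}\label{conseq}
c_0\int_s^t\delta\le P(s)-P(t)\quad(s<t),\qquad|J|^2\le\frac{16C_\kappa}{c_0\kappa}.
\end{equation}
\end{theorem}

\begin{proof}
Let $f_t(x)=(|u(t,x)|^2+|u(t,-x)|^2)^{1/2}$. Then $f_t$ is even, $|u(t)|\le f_t$, and $\|f_t\|_{H^1}^2\le2\|u(t)\|_{H^1}^2$. Choose $B$ with $f_t\in\mathcal B_B$ for $t\in J$, and apply Proposition~\ref{weights} with $\eta,\Lambda$ to be chosen in terms of $\kappa$. Let $W_t$ be the even part of $W_{f_t}$. It still satisfies \eqref{W2}--\eqref{W4}. Put $X_t=\nabla W_t$ and $\varphi(t)=\frac12\Phi(f_t)$. By \eqref{W1},
\begin{equation}\label{touch}
\varphi(t)\le\varphi(s)+\int W_s\bigl(|u(t)|^2-|u(s)|^2\bigr).
\end{equation}

Since $\nabla W_s(0)=0$, we have $x\cdot\nabla W_s\le(1+\eta)|x|^2$. Using $\mu\le2$ and \eqref{W2}--\eqref{W4} in \eqref{virial}, we get, at time $s$,
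\[
\mathcal V(W_s,u)\le4(A+\delta)-dN(u)+\sigma N(u\mathbf 1_{f_s>\Lambda})+C\eta(1+\delta+\gamma).
\]
If $\delta\ge2A/c_0$, we bound $N(u\mathbf 1_{f_s>\Lambda})$ by $N(u)$. Otherwise $\|f_s\|_{H^1}\lesssim1$, and Sobolev embedding gives $N(u\mathbf 1_{f_s>\Lambda})\le c_0\kappa$ for $\Lambda=\Lambda(\kappa)$ large. In both cases, \eqref{GN} and \eqref{c0} give
\[
\mathcal V(W_s,u(s))\le-2c_0\delta-8\gamma+C\eta(1+\delta+\gamma)\le-c_0\delta(s),
\]
provided that $\eta=\eta(\kappa)$ is small.

Let $\Gamma''=c_0\delta$. By \eqref{touch}, $\varphi+\Gamma$ is continuous. At each $s\in J$ it is touched from above by a $C^2$ function whose slope at $s$ is $P(s)+\Gamma'(s)$ and whose second derivative at $s$ is nonpositive. Hence $\varphi+\Gamma$ is concave and lies below the tangent line with that slope. This is \eqref{concave}.

Adding \eqref{concave} for $(s,t)$ and $(t,s)$ gives the first bound in \eqref{conseq}. For the second, let $s$ be the midpoint of $J$ and add \eqref{concave} for the two endpoints $t$.
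\end{proof}

\section{A no-return result}\label{S:return}

Let $u$ satisfy \eqref{hyp}, and let $J_0=(t_-,t_+)$ be a component of $\{\delta<\delta_0\}$. Let $t_0$ minimize $\delta$ on $J_0$, and put $\eps=\delta(t_0)$ and $y_0=y(t_0)$. Suppose that $\eps$ is small. By Lemma~\ref{var} and \eqref{mod1},
\begin{equation}\label{far}
\gamma+|y_0|^{-\mu}\lesssim\eps^2,\qquad\text{and so}\qquad|y_0|^{-1}\lesssim\eps .
\end{equation}
Let $\chi_0$ be a smooth cutoff with $0\le\chi_0\le1$ and $|\nabla^k\chi_0|\lesssim|y_0|^{-k}$, equal to $1$ on $B(y_0,|y_0|/4)$ and supported in $B(y_0,|y_0|/2)$. If $W$ is smooth, is supported in the latter ball, and has $|\nabla^kW|\lesssim|y_0|^{-k}$ for $k\le3$, then \eqref{virial} and \eqref{GN} give
\begin{equation}\label{slow}
|\mathcal V(W,u(t))|\lesssim|y_0|^{-2}(1+\delta(t)),\qquad t\in I .
\end{equation}

\begin{theorem}\label{return}
There are $0<\delta_2<\delta_1<\delta_0$, depending only on $d,\alpha,a,\mu$, such that $\eps\le\delta_2$ implies $\delta>\delta_1$ on $I\setminus J_0$.
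\end{theorem}

\begin{proof}
We choose $\delta_1$ first. Implicit constants are independent of $\delta_1$, and $o(1)$ denotes a quantity that tends to zero with $\eps$, for fixed $\delta_1$, uniformly in $u$.

Suppose that the conclusion fails. By time reversal, we may assume that there is a first time $t_2>t_+$ with $\delta(t_2)=\delta_1$. Let $t_1\in(t_0,t_+)$ be the last time in $J_0$ with $\delta=\delta_1$. Apply Theorem~\ref{T:virial} on $[t_1,t_2]$ with $\kappa=\delta_1$, and write $C_1=C_{\delta_1}$ and $D=\int_{t_0}^{t_2}\delta$. For small $\delta_1$, \eqref{eject} gives $\int_{t_0}^{t_1}\delta\lesssim1\lesssim\int_{t_1}^{t_+}\delta$. Hence, by \eqref{conseq} and \eqref{eject},
\begin{equation}\label{D}
1\lesssim D\lesssim|P(t_1)|+|P(t_2)|,\qquad t_2-t_0\lesssim\log\frac1\eps+\frac D{\delta_1}.
\end{equation}

Fix $s\in\{t_1,t_2\}$. Let $W(x)=\chi_0(x)\,X_s(y_0)\cdot(x-y_0)$, and split
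\[
P(s)=\int\nabla W\cdot j(s)+\int(X_s-\nabla W)\cdot j(s).
\]
The first term is a localized momentum. At time $t_0$ it is $O(C_1\eps)$, by \eqref{current}. Applying \eqref{slow} to $W/(C_1|y_0|)$, and using \eqref{far} and \eqref{D}, we get
\[
\Bigl|\int\nabla W\cdot j(s)\Bigr|\lesssim C_1\eps\,(1+t_2-t_0+D)=o(1)D .
\]

For the second term, let $\omega(x)=\min(|x-y_0|,C_1)$ and $Z(t)=\|\omega u(t)\|_2$. For small $\eps$ we have $|y_0|\ge4C_1$, and therefore $|X_s-\nabla W|\lesssim\omega$. By \eqref{current},
\[
|(Z^2)'|\le2\int\omega|j|\lesssim Z\delta,
\]
however large $\delta$ is. Also $Z(t_0)\lesssim1+C_1\eps$ by \eqref{mod1}. Hence $Z(s)\lesssim D$ for small $\eps$. Using \eqref{current} once more,
\[
\Bigl|\int(X_s-\nabla W)\cdot j(s)\Bigr|\lesssim Z(s)\delta(s)\lesssim\delta_1D .
\]

Now \eqref{D} gives $D\lesssim(\delta_1+o(1))D$. This is a contradiction if $\delta_1$, and then $\delta_2$, are small enough.
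\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\delta_*\ge\delta_2$, then $|I|\lesssim1$ by \eqref{conseq}, and (1)--(3) hold. Otherwise, Theorem~\ref{return} applies to some component $J_0$. We keep the notation of Section~\ref{S:return}, so that $\delta_*=\eps>0$.

\emph{Proof of} (1) \emph{and} (2). The set $I\setminus J_0$ consists of two intervals on which $\delta>\delta_1$. By \eqref{conseq}, each has length $O(1)$. Corollary~\ref{component} gives $|I|=\frac2{e_0}\log\frac1\eps+O(1)$. In particular $I$ is bounded, and $u$ blows up at both endpoints.

\emph{Proof of} (3). By (2), we may assume that $\eps$ is below any fixed constant. Let $m(t)=\int\chi_0|u(t)|^2$. By \eqref{mod1} and \eqref{far}, $m(t_0)\to M(Q)$ as $\eps\to0$. By \eqref{current}, $|m'|\lesssim\delta/|y_0|$. Hence $m(t)=m(t_0)+O(\eps)$ on $\overline{J_0}$, and $m'(t_\pm)=O(\eps)$.

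For $t\in I$ with $t>t_+$, apply Theorem~\ref{T:virial} on $[t_+,t]$ with $\kappa=\delta_1$. Since $|P(t_+)|\lesssim1$, \eqref{concave} gives
\[
\int_{t_+}^t(t-\tau)\delta(\tau)\,d\tau\lesssim1 .
\]
By \eqref{slow} and Taylor's formula, $m(t)=m(t_0)+O(\eps)$. The same holds for $t<t_-$. Thus $m(0)>\frac12M(Q)$, and the ball $\{|x|\le R\}$ must meet the support of $\chi_0$. So $R\ge|y_0|/2$, and \eqref{far} gives $\gamma+R^{-\mu}\lesssim\eps^2$. Now \eqref{life} follows from (2).

\emph{Sharpness.} Let $|y|=R/2$ and $f_s(x)=s^{d/2}Q(s(x-y))$ for $1\le s\le2$. Then $M(f_s)=M(Q)$ and $E_0(f_s)=\frac A2(s^2-s^{2\nu}/\nu)$. Hence
\[
E_0(Q)-E_0(f_s)\sim(s-1)^2,\qquad0<\int V|f_s|^2\lesssim R^{-\mu}.
\]
If $\gamma+R^{-\mu}$ is small, the intermediate value theorem gives $s>1$ with $E_V(f_s)=E_0(Q)-\gamma$ and $(s-1)^2\lesssim\gamma+R^{-\mu}$. Then $0<\delta(f_s)\lesssim(\gamma+R^{-\mu})^{1/2}$. By Lemma~\ref{var}, $u_0=f_s$ satisfies \eqref{hyp}, and at least half of its mass lies in $\{|x|\le R\}$. The lower bound follows from (2), since $\delta_*\le\delta(u_0)$.
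\end{proof}

\appendix
\section{Adapted weights for $s_c=\frac12$}

Here $d\ge2$ and $\alpha=4/(d-1)$. Steps 1 and 2 are Yang's construction \cite{Y,LY}, recast as a minimization problem. Step 3 localizes it, so that the weight itself becomes bounded.

\begin{proof}[Proof of Proposition~\ref{weights} for $s_c=\frac12$]
Let $0<\tau_0<\tau_1$, $\ell=\log(\tau_1/\tau_0)$ and $L>1+2m_0/\tau_0$.

\emph{Step 1: an obstacle problem.} Let $\rho=b^2$, where $0\le b\in H^1(\R)$ is supported in $[-L,L]$ and $\int\rho\le m_0$. For $\tau\in[\tau_0,\tau_1]$ define
\[
\Psi_\tau(\rho)=\min\Bigl\{\int_{-2L}^{2L}\Bigl(w\rho+\frac\tau2|w'|^2\Bigr):w\in W^{2,\infty},\ w(\pm2L)=0,\ w''\le1\Bigr\}.
\]
Let $F''=\rho$ with $F(\pm2L)=0$, and let $\frac12s^2-w_\tau(s)$ be the convex envelope of $\frac12s^2-F(s)/\tau$ on $\R$. Then $0\le w_\tau''\le1$ and $v=\tau w_\tau-F\ge0$. Moreover, $w_\tau''=1$ on $\{v>0\}$, and $w_\tau''=\rho/\tau$ a.e.\ on $\{v=0\}$.

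A $C^1$ function meets its convex envelope exactly where its tangent line lies below its graph. So Taylor's formula gives $\{v>0\}=\{\rho^*>\tau\}$, where
\[
\rho^*=\sup_{r\ne0}U_r\ge\rho,\qquad U_r(s)=2\int_0^1(1-t)\rho(s+rt)\,dt .
\]
As $\rho^*(s)\le2m_0/(|s|-L)$ for $|s|>L$, the function $v$ has compact support in $(-2L,2L)$. Hence $|w_\tau'|\le m_0/\tau$, and $|w_\tau|\le2Lm_0/\tau$ on this interval. For any competitor $w$,
\[
\int(w-w_\tau)(\rho-\tau w_\tau'')=-\int(w-w_\tau)v''=\int v(1-w'')\ge0 .
\]
By convexity, $w_\tau$ is the minimizer. Also $\int w_\tau\rho\le\Psi_\tau(\rho)\le0$.

\emph{Step 2: averaging.} Let $\Psi$ and $w$ be the averages of $\Psi_\tau$ and $w_\tau$ with respect to $d\tau/(\ell\tau)$ on $[\tau_0,\tau_1]$. Then $0\le w''\le1$, $w''=1$ on $\{\rho\ge\tau_1\}$, and
\[
\ell w''=\log(S/\tau_0)+\rho\,(S^{-1}-\tau_1^{-1}),\qquad S=\min(\tau_1,\max(\rho^*,\tau_0)).
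\]
Integration by parts gives $U_r'(s)=\frac2r(\bar\rho-\rho(s))$, where $\bar\rho$ is the mean of $\rho$ between $s$ and $s+r$. This mean is a value of $\rho$ on that interval, and $\bar\rho\le2U_{2r}(s)$. Hence $|U_r'|\lesssim\sqrt{\rho^*}\,\mathcal M|b'|$, uniformly in $r$. So $\rho^*$ is locally absolutely continuous, and its derivative obeys the same bound. It follows that $w'''=0$ a.e.\ on $\{\rho^*\ge\tau_1\}$, while elsewhere $\rho\le\rho^*\le S$ and $\ell|w'''|\lesssim S^{-1/2}\mathcal M|b'|$. Thus
\begin{equation}\label{third}
\int(\rho+\tau_0)|w'''|^2\lesssim\ell^{-2}\|b'\|_2^2 .
\end{equation}

\emph{Step 3: localization.} Let $\rho_i(x_i)$ be the integral of $f^2$ over the other $d-1$ variables. Then $\|(\sqrt{\rho_i})'\|_2\le\|\partial_if\|_2$. Take $\chi_k(s)=\chi(s/L-k)$, where $0\le\chi\in C_c^\infty(-1,1)$ and $\sum_{k\in\Z}\chi_k^2=1$. Apply Steps 1 and 2, translated by $kL$, to $\chi_k^2\rho_i$. Call the results $\Psi_{i,k}$ and $w_{i,k}$, and define
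\[
\Phi(f)=\sum_{i,k}\Psi_{i,k},\qquad W_f(x)=\sum_{i,k}(\chi_k^2w_{i,k})(x_i).
\]
Minimality gives \eqref{W1}. The terms in which a derivative falls on $\chi_k^2$ contribute $O_{\tau_0}(L^{-1})$ to $\nabla^2W_f$ and $\nabla\Delta W_f$. This gives \eqref{W2} for large $L$. By \eqref{third}, it also gives \eqref{W3} for large $\ell$ and $L$. Each component of $\nabla\Delta W_f$ is a function of one variable lying in $L^2+L^\infty$. Since the marginals of $|g|^2$ are bounded for $g\in H^1$, $W_f$ is a weight.

At most two of the $\chi_k$ are nonzero at any point. Hence $\sum_k\chi_k^2w_{i,k}''\ge1-2\sqrt{\tau_1}$ wherever $\rho_i\ge\sqrt{\tau_1}$. On the other slices, the Gagliardo--Nirenberg inequality in $\R^{d-1}$ gives
\[
\int_{\{\rho_i(x_i)<\sqrt{\tau_1}\}}f^{\alpha+2}\lesssim\tau_1^{\alpha/4}\|\nabla f\|_2^2 .
\]
Choosing $\tau_1$ small, then $\ell$ large, and then $L$ large, we obtain \eqref{W4} as well.
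\end{proof}

\end{document}
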